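\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\EF}{\textsc{EF}}
\newcommand{\EQ}{\textsc{EQ}}
\newcommand{\EFone}{\textsc{EF1}}
\newcommand{\EQone}{\textsc{EQ1}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}

\title{Envy and Equitability for Binary Goods:\\ A Narrower Gap and a Tight Asymptotic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini, Pathak, Xia, and Zhang showed that normalized binary goods admit an \EFone{}+\EQone{} allocation when there are at most seven agents, and gave a counterexample with 113 agents. We improve both bounds. Such an allocation can be computed in polynomial time for up to thirteen agents, and it may fail to exist for every $n\ge109$. We then determine, up to a constant factor, how far the two notions conflict for arbitrary $n$. Some \EQone{} allocation is always envy-free up to $O(n^{1/3})$ goods, and a lottery over such allocations is exactly envy-free and equitable ex ante. The order $n^{1/3}$ is optimal, even if equitability is relaxed as much as envy-freeness.
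\end{abstract}

\section{Introduction}

Envy-freeness asks that nobody prefer another bundle to her own. Equitability asks that all agents obtain the same utility. For indivisible goods, each notion can be met up to one good (\EFone{} and \EQone{}), but the two relaxations can conflict. \citet{HPXZ} found that they do so even for \emph{normalized binary} valuations, where every agent approves the same number of goods. They proved compatibility for $n\le7$ agents and incompatibility for $n=113$, and named narrowing this gap as their central open question. Their work also leaves open whether the conflict is a matter of one or two goods or grows with the population. We therefore ask:

\begin{quote}
\textit{At what number of agents does equitability begin to force envy, and how much envy can it force?}
\end{quote}

We narrow the range of answers to the first question and settle the second up to a constant factor.

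\subsection{Contributions}

\Cref{tab:results} compares our results with earlier ones.

\paragraph{Deterministic guarantees.}
We give a polynomial-time \EFone{}+\EQone{} algorithm for $n\le13$ (\Cref{thm:13}) and a counterexample for every $n\ge109$ (\Cref{thm:109}). We do not determine the exact threshold: the cases $14\le n\le108$ remain open. We also show that the conflict is unbounded. There are instances in which any allocation that is envy-free up to $a$ goods and equitable up to $b$ goods has $a+b=\Omega(n^{1/3})$ (\Cref{thm:lower}).

\paragraph{Ex-ante and ex-post guarantees.}
We match this lower bound with $b=1$. Every instance has a lottery that is ex-ante \EF{}+\EQ{} and whose outcomes are all \EQone{} and envy-free up to $O(n^{1/3})$ goods (\Cref{thm:upper}). This adds an asymptotically optimal envy guarantee to the ex-ante \EF{}+\EQ{}, ex-post \EQone{} guarantee of \citet{HPXZ}. We prove existence only and make no claim about running time for this theorem.

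\begin{table}[t]
\centering\small
\caption{Normalized binary goods with $n$ agents. The $O(\sqrt n)$ entry follows from consensus division and does not give \EQone{}. Our $O(n^{1/3})$ upper bound does.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Guarantee & Earlier & This paper & Ref.\\
\midrule
\EFone{}+\EQone{} in polynomial time & $n\le7$ \cite{HPXZ} & $n\le13$ & Thm.~\ref{thm:13}\\
\EFone{}+\EQone{} may fail to exist & $n=113$ \cite{HPXZ} & all $n\ge109$ & Thm.~\ref{thm:109}\\
Least $c$ such that \EF{}-$c$+\EQ{}-$c$ always exists & $O(\sqrt n)$ \cite{MS} & $\Theta(n^{1/3})$ & Cor.~\ref{cor:tight}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Envy-freeness and equitability.}
\EFone{} goes back to \citet{Lipton} and \citet{Budish}. \citet{Freeman} studied \EQone{} for goods, also in combination with \EFone{} and Pareto optimality. The closest work is \cite{HPXZ}, from which we take two ideas. One is the decomposition of an egalitarian partial allocation by alternating paths. The other is to build counterexamples from many identical agents together with a covering family of approval sets. Reductions on the approver sets of binary goods, in the spirit of our merging step, appear in \citet{KSV}.

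\paragraph{Discrepancy.}
\citet{MS} used discrepancy theory to obtain consensus divisions up to $O(\sqrt n)$ goods. Under normalization, these satisfy both of our notions up to $O(\sqrt n)$ goods. The Hadamard estimate in our lower bound is standard in that area. Our upper bound uses the method by which \citet{GFL} proved the Koml\'os conjecture, in the form given by \citet{KL}. The use of Fisher information and squared-cosine densities there is due to Smirnov and Vershynin (see \cite{GFL}). \citet{AS} state a general Fisher information criterion.

\paragraph{Rounding.}
Our algorithm uses pipage rounding \cite{Ageev,Gandhi} with a concave potential, as in \citet{HO}. The asymptotic bound combines bit-by-bit rounding \cite{LSV} with a decomposition into short cycles, a device that \citet{Chu} used to preserve degrees in graph sparsification.

\section{Preliminaries}

\paragraph{Problem instance.}
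There are agents $N=[n]$ and a set $M$ of $m$ goods. Agent $i$ approves a set $\Gamma_i\subseteq M$ and has valuation $v_i(X)=|X\cap\Gamma_i|$. All instances are \emph{normalized}: $|\Gamma_i|=k$ for every $i$. We assume $k\ge1$, as the case $k=0$ is trivial. We write $\tau(g)$ for the set of agents approving $g$, and $x_+=\max\{x,0\}$.

\paragraph{Deterministic fairness.}
An allocation $A=(A_1,\dots,A_n)$ partitions all of $M$. Put $u_i=v_i(A_i)$. For binary valuations, envy-freeness up to $a$ goods (\EF{}-$a$) and equitability up to $b$ goods (\EQ{}-$b$) mean, respectively,
\[
v_i(A_j)\le u_i+a\qquad\text{and}\qquad u_j\le u_i+b\qquad\text{for all }i,j\in N.
\]
The cases $a=1$ and $b=1$ are \EFone{} and \EQone{}.

\paragraph{Randomized fairness.}
A lottery over allocations is \emph{ex-ante} \EF{} if $\E v_i(A_j)\le\E u_i$ for all $i,j$, and \emph{ex-ante} \EQ{} if $\E u_i$ is the same for all $i$. It has a property \emph{ex post} if every allocation in its support does.

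\section{Deterministic Guarantees}\label{sec:det}

\subsection{Up to Thirteen Agents}

\paragraph{Algorithm description.}
\Cref{alg:main} first merges goods until any two have a common approver. It then finds a group of agents whose approved goods are scarce, and spreads the surplus goods fractionally over that group. Rounding this fractional allocation overloads some bundles. We trim the excess and show that it is small enough to be put back one good at a time.

\begin{algorithm}[t]
\caption{\textsc{Merge-Round-and-Trim}}\label{alg:main}
\begin{algorithmic}[1]\small
\REQUIRE A normalized binary instance with $n\le13$
\WHILE{two distinct goods $g,h$ have $\tau(g)\cap\tau(h)=\emptyset$}
\STATE Replace them by one good approved by $\tau(g)\cup\tau(h)$.
\ENDWHILE
\STATE Compute $B,P,S,C,W,Z$ as described below. If $P$ is complete, undo the merges and return it.
\STATE Compute the fractional allocation of \Cref{lem:frac}, and round it to $A$ by \Cref{lem:pipage}.
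\WHILE{$v_i(A_j)>|P_j|$ for some $i\in S$ and $j\in C$}
\STATE Remove a good of $\Gamma_i\cap Z$ from $A_j$.
\ENDWHILE
\STATE Distribute the removed goods, giving at most $B+1-|P_j|$ of them to each $j\in C$.
\STATE Undo the merges and return $A$.
\end{algorithmic}
\end{algorithm}

A merge keeps the instance binary and normalized, and undoing it changes no value $v_i(A_j)$. So we may assume that
\begin{equation}\label{eq:intersect}
\text{any two goods have a common approver.}
\end{equation}

The next step is from \cite{HPXZ}. Let $B-1$ be the largest number of approved goods that all agents can receive simultaneously. Among partial allocations with $P_i\subseteq\Gamma_i$ and $|P_i|\in\{B-1,B\}$ for all $i$, let $P$ assign the most goods. If $P$ is complete, it is \EFone{}+\EQone{}, so suppose it is not. Direct an edge from each good to each of its approvers, and from each agent $i$ to each good of $P_i$. Let $S$ and $Z$ be the agents and goods reachable from the unassigned goods. Put
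\[
C=N\setminus S,\qquad W=M\setminus Z=\bigcup_{j\in C}P_j,\qquad s=|S|,\qquad r=|C|.
\]
Every $i\in S$ has $|P_i|=B$, since otherwise a path to $i$ would augment $P$. Also $P_i\subseteq Z$ for $i\in S$, and $\Gamma_j\subseteq W$ for $j\in C$. By the choice of $B$, some agent holds only $B-1$ goods, and she lies in $C$. Hence
\begin{equation}\label{eq:W}
B\le k\le|W|\le rB-1,
\end{equation}
and in particular $r\ge2$.

For $i\in S$, let $z_i=|\Gamma_i\cap Z|\ge B$. Fix $g\in Z$. By \eqref{eq:intersect}, every good of $W$ is approved by a member of $\tau(g)\subseteq S$. Thus $\sum_{i\in\tau(g)}(k-z_i)\ge|W|\ge k$, that is,
\begin{equation}\label{eq:z}
\sum_{i\in\tau(g)}z_i\le(|\tau(g)|-1)k .
\end{equation}
It follows that $|\tau(g)|\ge2$, so $s\ge2$. Define
\[
\varepsilon=\begin{cases}\min\{1,\frac4r\}&\text{if }s=2,\\[2pt] \min\{1,\frac9{2r},\frac4{r-1}\}&\text{if }s\ge3,\end{cases}
\qquad\qquad \lambda=1-\varepsilon .
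\]
The first lemma implies that the agents of $S$ can absorb an $\varepsilon$ fraction of every good in $Z$. Its last case is a pair-covering count of the kind studied by \citet{Mills}.

\begin{lemma}\label{lem:hall}
For $X\subseteq S$, let $Z(X)=\{g\in Z:\tau(g)\subseteq X\}$. Then $\varepsilon|Z(X)|\le B|X|$.
\end{lemma}

\begin{proof}
Assume $Z(X)\ne\emptyset$, so that $|X|\ge2$.

Suppose $|X|=2$. Both members of $X$ approve all of $Z(X)$, and by \eqref{eq:intersect} every other good has an approver in $X$. These other goods include $W$ and the bundles $P_i$ with $i\in S\setminus X$. Therefore $2k\ge2|Z(X)|+|W|+(s-2)B$. By \eqref{eq:W}, $2|Z(X)|\le(r-s+2)B$. The claim follows because $\varepsilon(r-s+2)\le4$.

Now let $x=|X|\ge3$. Since $\varepsilon\le9/(2r)$ and $|W|<rB$, it suffices to prove $|Z(X)|\le2x|W|/9$. Let $G=W\cup Z(X)$ and $\nu=|G|$. Consider the $x+1$ \emph{blocks} $W$ and $\Gamma_i\cap G$ for $i\in X$. Each has at most $|W|<\nu$ goods, and any two goods of $G$ lie in a common block. So every good of $G$ lies in at least two blocks.

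\emph{Case 1: every good of $G$ lies in at least three blocks.} Then each $g\in Z(X)$ has $q=|\tau(g)|\ge3$. By \eqref{eq:z} and Cauchy--Schwarz,
\[
\sum_{i\in\tau(g)}\frac1{z_i}\ge\frac{q^2}{(q-1)k}\ge\frac9{2k}.
\]
Summing over $g\in Z(X)$, the left side totals at most $x$. Hence $|Z(X)|\le2xk/9\le 2x|W|/9$.

\emph{Case 2: some good lies in exactly two blocks.} Call a pair of blocks \emph{special} if it is the set of blocks containing some good. A special pair covers $G$, so its blocks share at most $2|W|-\nu$ goods. Any two special pairs intersect, so these pairs form a star or a triangle on $x+1\ge4$ vertices. There are thus at most $x$ of them. Counting incidences gives
\[
(x+1)|W|\ge3\nu-x(2|W|-\nu).
\]
Therefore $|Z(X)|=\nu-|W|\le\frac{2(x-1)}{x+3}|W|\le\frac{2x}9|W|$, where the last inequality is $(x-3)^2\ge0$.
\end{proof}

A \emph{fractional allocation} is a matrix $x\ge0$ with $\sum_jx_{jg}=1$ for all $g$. Call it \emph{admissible} if
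\begin{itemize}
\item each $i\in S$ receives total weight $B$, all of it on $\Gamma_i\cap Z$; and
\item each $j\in C$ receives total weight $|P_j|$ on $W$, all of it on $\Gamma_j$, and any weight on $Z$.
\end{itemize}

\begin{lemma}\label{lem:frac}
One can compute a probability vector $(\alpha_j)_{j\in C}$ and an admissible $x$ such that, for every $j\in C$, we have $x_{jg}\ge\alpha_j$ for $g\in\Gamma_j$ and $x_{jg}\le\lambda\alpha_j$ for $g\in Z$.
\end{lemma}

\begin{proof}
The matrix $(v_l(P_j)/k)_{l,j\in C}$ is stochastic, because the bundles $P_j$ with $j\in C$ partition $W\supseteq\Gamma_l$. Let $\alpha$ be a stationary distribution, so that $\sum_l\alpha_lv_l(P_j)=k\alpha_j$. For $j\in C$ and $g\in W$, put
\[
x_{jg}=\alpha_jv_j(g)+\Bigl(1-\sum_{l\in C}\alpha_lv_l(g)\Bigr)\mathbf 1[g\in P_j].
\]
This assigns all of $g$ to its approvers. Agent $j$ receives $k\alpha_j+|P_j|-\sum_l\alpha_lv_l(P_j)=|P_j|$.

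By \Cref{lem:hall} and Hall's theorem, there is a flow in which each $g\in Z$ sends $\varepsilon$ to its approvers and each $i\in S$ receives at most $B$. Raise the supply of each good to $1$ and augment to a maximum flow. Augmenting paths never reduce the amount a good sends, and $P$ shows that the maximum flow gives exactly $B$ to every $i\in S$. Use this flow for the agents of $S$. At most $\lambda$ of each $g\in Z$ is left, and we split it among $C$ in proportions $\alpha_j$.
\end{proof}

For $i\in S$ and $j\in C$, let $X_{jg}$ be independent Bernoulli variables with means $x_{jg}$, and define
\[
Y_{ij}=\sum_{g\in\Gamma_i\cap Z}X_{jg},\qquad H_{ij}=\sum_{g\in\Gamma_j\setminus\Gamma_i}X_{jg},\qquad
\Phi(x)=\sum_{i\in S}\sum_{j\in C}\E(Y_{ij}-H_{ij})_+ .
\]
For an integral admissible allocation $A$, we have $Y_{ij}-H_{ij}=v_i(A_j)-|P_j|$. So $\Phi(A)$ bounds the number of goods that \Cref{alg:main} removes.

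\begin{lemma}\label{lem:pipage}
From a rational admissible $x$, one can compute an integral admissible $A$ with $\Phi(A)\le\Phi(x)$ in polynomial time.
\end{lemma}

\begin{proof}
Form the bipartite graph of pairs $(j,g)$ with $0<x_{jg}<1$. Give each $j\in C$ two vertices, one for its edges to $W$ and one for its edges to $Z$. If the graph has an edge, choose a cycle or, if there is none, a maximal path. Goods, agents of $S$, and the $W$-vertices of $C$ have integer total weight, so they cannot be leaves. Hence alternately adding and subtracting $t$ along the chosen edges preserves admissibility, as long as all entries stay in $[0,1]$.

The chosen edges meet only goods of $W$ or only goods of $Z$. So at most two variables of a given term $\E(Y_{ij}-H_{ij})_+$ change. If two do, both occur in $Y_{ij}$ or both in $H_{ij}$, and they move in opposite directions. The term is multilinear in $x$. Its mixed derivative in these two variables is an expected second difference of a convex function, hence nonnegative. Thus $\Phi$ is concave in $t$.

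One end of the feasible interval for $t$ therefore does not increase $\Phi$, and moving there makes another entry integral. We repeat this at most $nm$ times. The common denominator of the entries does not grow, and $\Phi$ can be evaluated by dynamic programming.
\end{proof}

To estimate $\Phi$, put $\psi(u)=\frac{7}{31\ln(1+1/u)}$ for $u>0$, and $\psi(0)=0$. This function is increasing and concave, because $1/\ln(1+1/u)=\int_0^1u^t(1+u)^{1-t}\,dt$. The next lemma is proved in \Cref{app:binomial}.

\begin{lemma}\label{lem:binomial}
Let $0\le\lambda<1$ and $0\le\alpha\le1$. If $Y\sim\operatorname{Bin}(z,\lambda\alpha)$ and $H\sim\operatorname{Bin}(z,\alpha)$ are independent, then
\[
\E(Y-H)_+\le\psi\Bigl(\frac{\lambda(1-\alpha)}{1-\lambda}\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:budget}
If $n\le13$, the fractional allocation of \Cref{lem:frac} satisfies $\Phi(x)<r+2$.
\end{lemma}

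\begin{proof}
Normalization gives $|\Gamma_j\setminus\Gamma_i|=|\Gamma_i\setminus\Gamma_j|\ge z_i$ for $i\in S$ and $j\in C$. Thus $H_{ij}$ stochastically dominates $\operatorname{Bin}(z_i,\alpha_j)$, while $Y_{ij}$ is dominated by $\operatorname{Bin}(z_i,\lambda\alpha_j)$. By \Cref{lem:binomial} and Jensen's inequality,
\[
\Phi(x)\le sr\,\psi(\bar u),\qquad\text{where }\ \bar u=\frac{r-1}{r}\cdot\frac{1-\varepsilon}{\varepsilon}.
\]
If $r\le4$, then $\varepsilon=1$ and $\Phi(x)=0$. If $s=2$ and $5\le r\le11$, then $\bar u=(r-1)(r-4)/(4r)\le35/22$. As $\psi(35/22)<1/2$, we get $\Phi(x)<r$. The remaining cases have $3\le s\le13-r$:
\[
\begin{array}{c|cccccc}
r&5&6&7&8&9&10\\\hline
\varepsilon&9/10&3/4&9/14&9/16&1/2&4/9\\
1+1/\bar u&49/4&23/5&31/10&121/49&17/8&17/9\\
(13-r)\,r\,\psi(\bar u)<&3.61&6.22&8.39&9.992&10.79&10.66
\end{array}
\]
Each entry of the last row is less than $r+2$.
\end{proof}

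\begin{theorem}\label{thm:13}
Every normalized binary goods instance with at most thirteen agents has an \EFone{}+\EQone{} allocation, and \Cref{alg:main} finds one in polynomial time.
\end{theorem}

\begin{proof}
The removal step is well defined: $A_j$ has only $|P_j|$ goods from $W$, so $v_i(A_j)>|P_j|$ implies that it contains a good of $\Gamma_i\cap Z$. Since $\Phi(A)$ is an integer, \Cref{lem:pipage,lem:budget} show that at most $r+1$ goods are removed. They can all be put back, because $\sum_{j\in C}(B+1-|P_j|)\ge r+1$ by \eqref{eq:W}.

In the final allocation, an agent $j\in C$ has utility $|P_j|\in\{B-1,B\}$. She values each bundle at most $B$, since no bundle has more than $B$ goods of $W$. An agent of $S$ has utility $B$. She values the bundles of $S$ at most $B$ and those of $C$ at most $B+1$. This proves \EFone{} and \EQone{}. The steps other than rounding consist of at most $m$ merges, flow computations, and one linear program for $\alpha$.
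\end{proof}

\subsection{Non-existence from 109 Agents On}

We construct an instance with $2n+1$ goods in which no bundle can hold three. Encode the nonzero vectors of $\F_2^3$ as $1,\dots,7$ in binary, so that addition is bitwise XOR. The triples
\[
L_1=\{1,4,5\},\qquad L_2=\{2,4,6\},\qquad L_3=\{3,4,7\},\qquad L_4=\{1,2,3\}
\]
each sum to zero, and together they contain all seven vectors. We use nine \emph{words} in $L_1\times L_2\times L_3\times L_4$, which form a relabeled affine plane of order three:
\[
\begin{array}{ccc}
(5,4,4,1)&(4,2,3,1)&(1,6,7,1)\\
(4,6,4,2)&(1,4,3,2)&(5,2,7,2)\\
(4,4,7,3)&(5,6,3,3)&(1,2,4,3)
\end{array}
\]
Inspection shows the following.
\begin{enumerate}
\item[(W1)] Each element of $L_\ell$ occurs in position $\ell$ of exactly three words.
\item[(W2)] Any two words agree in some position.
\item[(W3)] Every word has three entries that sum to zero.
\end{enumerate}

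\begin{theorem}\label{thm:109}
For every $n\ge109$, some normalized binary instance with $n$ agents and $2n+1$ goods has no \EFone{}+\EQone{} allocation.
\end{theorem}

\begin{proof}
Let $k=n-28\ge81$. There are three kinds of goods, $2k+57=2n+1$ in total.
\begin{itemize}
\item There are $k+3$ \emph{point goods}, labeled by elements $x\in\F_2^3$. The labels run cyclically through $\F_2^3$, starting with the four vectors of even weight.
\item There are $54$ \emph{word goods}, six for each word.
\item There are $k$ \emph{scarce goods}, split into classes $W_1,\dots,W_4$ whose sizes are chosen below.
\end{itemize}
There are also three kinds of agents, $24+3+(k+1)=n$ in total.
\begin{itemize}
\item For each $\ell\in[4]$, $f\in L_\ell$, and $\beta\in\F_2$, agent $(\ell,f,\beta)$ approves the point goods with $f\cdot x=\beta$, the word goods with $f$ in position $\ell$, and all of $W_\ell$.
\item Three agents approve all word goods. The scarce goods are divided as evenly as possible among these three, and each approves her share.
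\item The remaining $k+1$ agents approve exactly the scarce goods.
\end{itemize}

\emph{Normalization.} An agent of the second kind approves at most $54+\lceil k/3\rceil\le k$ goods. Let $h_\ell$ be the largest number of point goods approved by an agent $(\ell,f,\beta)$. By (W1), such an agent approves at most $h_\ell+18+|W_\ell|$ goods.

Write $k+3=8a+j$ with $0\le j<8$. Every $f\ne7$ splits both the even-weight and the odd-weight vectors two against two, and $7$ belongs only to $L_3$. Hence
\[
\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\\hline
h_\ell-4a\le\quad(\ell\neq3)&0&1&2&2&2&3&4&4\\
h_3-4a\le&0&1&2&3&4&4&4&4
\end{array}
\]
So $\sum_\ell h_\ell\le2(k+3)+4$, which is at most $3k-72$ for $k\ge82$. For $k=81$ we have $a=10$ and $j=4$, so $\sum_\ell h_\ell\le170\le3k-72$ as well. The numbers $k-18-h_\ell$ are thus nonnegative and sum to at least $k$. We can therefore choose the classes with $|W_\ell|\le k-18-h_\ell$. Now every agent approves at most $k$ goods. Give arbitrary further approvals to those who approve fewer.

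\emph{Any three goods, at most one of them scarce, have a common approver.} Each word good or scarce good is approved by both $(\ell,f,0)$ and $(\ell,f,1)$ for certain pairs $(\ell,f)$, which we call its \emph{positions}. We distinguish cases by the number of point goods among the three.
\begin{itemize}
\item \emph{Three, with labels $x,x',x''$.} Some nonzero $f$ is orthogonal to $x+x'$ and $x+x''$, and it lies in some $L_\ell$. Take agent $(\ell,f,f\cdot x)$.
\item \emph{Two, with labels $x,x'$.} The third good has three positions whose vectors sum to zero, by (W3) or because $L_\ell$ sums to zero. One of these positions $(\ell,f)$ has $f\cdot(x+x')=0$. Take agent $(\ell,f,f\cdot x)$.
\item \emph{One, with label $x$.} The other two goods share a position $(\ell,f)$. For two word goods this is (W2). For a word good and a good of $W_\ell$, use the word's $\ell$th entry. Take agent $(\ell,f,f\cdot x)$.
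\item \emph{None.} An agent of the second kind approves all three goods.
\end{itemize}

\emph{No fair allocation exists.} Suppose $A$ is \EFone{}+\EQone{}. One of the $k+1$ agents of the third kind has utility zero. By \EFone{}, no bundle has two scarce goods. By \EQone{}, all utilities are at most one, so by \EFone{} no bundle has three goods with a common approver. Hence every bundle has at most two goods, contradicting $m=2n+1$.
\end{proof}

\subsection{The Conflict Grows with the Number of Agents}

\begin{theorem}\label{thm:lower}
For every $n\ge23$, there is a normalized binary instance with $n$ agents in which every \EF{}-$a$+\EQ{}-$b$ allocation has $a+b\ge n^{1/3}/23$.
\end{theorem}

\begin{proof}
Let $h=2^d\ge2$ be the largest power of two with $h\le(n/8)^{2/3}$. Create $\lceil n/2\rceil$ goods for each $x\in\F_2^d$. For every nonzero $f\in\F_2^d$ and every $\beta\in\F_2$, create an agent approving the goods with $f\cdot x=\beta$. All remaining agents are copies of one of these $2(h-1)$ agents. Everyone approves $k=\lceil n/2\rceil h/2$ goods, and $n-2h+3\ge n/2$ agents are identical. In any allocation, therefore,
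\[
\min_iu_i\le\frac{k}{n-2h+3}\le\frac h4\Bigl(1+\frac{2h-2}{n-2h+3}\Bigr)\le\frac h4+\frac{h^2}n\le\frac h4+\frac{\sqrt h}8 .
\]
Some bundle contains at least $h/2$ goods. Choose exactly $h/2$ of them, and let $y_x$ count the chosen goods with label $x$. Put $\hat y(f)=\sum_x(-1)^{f\cdot x}y_x$. Parseval's identity gives
\[
\sum_{f\ne0}\hat y(f)^2=h\sum_xy_x^2-\frac{h^2}4\ge\frac{h^2}4 .
\]
So $|\hat y(f)|\ge\sqrt h/2$ for some $f\ne0$, and one of the two agents associated with $f$ values the bundle at least $h/4+\sqrt h/4$. This value is at most $\min_iu_i+a+b$. Hence $a+b\ge\sqrt h/8\ge n^{1/3}/(16\sqrt2)$.
\end{proof}

\section{Ex-ante and Ex-post Guarantees}\label{sec:random}

We now match \Cref{thm:lower}. Rounding the uniform fractional allocation leaves no margin for error, since every envy constraint is tight. We use a different fractional allocation, in which agent $i$'s constraint toward $j$ has slack proportional to a quantity $Q_{ij}$. We then round with error $O(n^{1/3}+(nQ_{ij})^{1/4})$. This error exceeds the slack by at most $O(n^{1/3})$, whatever the value of $Q_{ij}$.

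\subsection{A Fractional Allocation with Slack}

Let $p_g=|\tau(g)|/n$. Then $\delta_{jg}=|v_j(g)-p_g|$ is the fraction of agents who disagree with $j$ about $g$. For $i\ne j$, let $\Delta_{ij}$ be the symmetric difference of $\Gamma_i$ and $\Gamma_j$, and define the linear forms
\[
E_{ij}(x)=\sum_{g\in\Delta_{ij}}\bigl(v_i(g)-v_j(g)\bigr)x_{jg},\qquad Q_{ij}(x)=\sum_{g\in\Delta_{ij}}\delta_{jg}x_{jg}.
\]
For an allocation $A$, we have $E_{ij}(A)=v_i(A_j)-u_j$.

\begin{lemma}\label{lem:slack}
There is a fractional allocation $x^*$ that gives all agents the same utility $L$ and satisfies $E_{ij}(x^*)\le-Q_{ij}(x^*)/4$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\beta_j=\frac1k\sum_{g\in\Gamma_j}(1-p_g)\in[0,1]$, and let $\bar\beta$ be the average of the $\beta_j$. Put
\[
x^*_{jg}=\frac{2+\bar\beta-\beta_j+v_j(g)-p_g}{2n}.
\]
Then $0\le x^*_{jg}\le2/n$ and $\sum_jx^*_{jg}=1$. Every agent has utility $L=k(2+\bar\beta)/(2n)$. Since $\sum_g(v_i(g)-v_j(g))=0$, the part of $x^*_{jg}$ that does not depend on $g$ cancels in $E_{ij}$. Thus
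\[
E_{ij}(x^*)=\frac1{2n}\sum_{g\in\Delta_{ij}}\bigl(v_i(g)-v_j(g)\bigr)\bigl(v_j(g)-p_g\bigr)=-\frac1{2n}\sum_{g\in\Delta_{ij}}\delta_{jg}\le-\frac{Q_{ij}(x^*)}4.\qedhere
\]
\end{proof}

\subsection{Rounding}

To obtain \EQone{}, we round in a bipartite graph while preserving all degrees. One side consists of the goods and a dummy good. The other consists of $2n$ \emph{agent vertices} $j^+,j^-$. The edge $jg$ joins $g$ to $j^+$ if $g\in\Gamma_j$ and to $j^-$ otherwise, and has weight $x^*_{jg}$. Join the dummy to each agent vertex by an edge whose weight, in $[0,1)$, makes the weighted degree of that vertex an integer. The degree of the dummy is then an integer as well.

Let $\mathcal P$ be the set of edge weightings in $[0,1]$ with these degrees, and regard $x^*$ as a point of $\mathcal P$. An integral point of $\mathcal P$ gives an allocation with all utilities in $\{\lceil L\rceil-1,\lceil L\rceil\}$, which is therefore \EQone{}.

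We need two tools. Put $d=(2n)^{1/3}+1$.

\begin{lemma}\label{lem:trails}
Let $F$ be a set of edges in which every vertex has even degree. Then $F$ can be partitioned into closed trails, and some of its edges can be marked, so that each trail has at most $12$ marked edges and each agent vertex meets at most $d$ unmarked edges of $F$.
\end{lemma}

\begin{proof}
Pair the edges of $F$ at each good, including the dummy. This gives trails whose ends are agent vertices. View them as the edges of a multigraph on the agent vertices. All its degrees are even, and both operations below keep them even.

If a vertex has positive degree at most $d$, pair up the trail ends at that vertex and concatenate them. Output any closed trails that result. The vertex is isolated from then on.

Otherwise, all non-isolated vertices have degree greater than $d$. If edges remain, there is a cycle of length at most six, counting loops and parallel edges: if not, a breadth-first search would find more than $(d-1)^3=2n$ vertices at depth three. Mark the first and last edge of each trail on this cycle. Output their concatenation and delete the cycle.

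Repeat until nothing remains. An edge of $F$ stays a trail end at its agent vertex until it is marked or the first operation is applied there. That operation is applied at most once per vertex, and involves at most $d$ ends.
\end{proof}

The second tool is a Koml\'os-type bound in which rows of small norm are discounted. We derive it in \Cref{app:signing} from a lemma of \citet{KL}.

\begin{lemma}\label{lem:signing}
Let $\kappa=3400$. Let $H$ be a real matrix with nonzero rows $H_\rho$, and let $w_\rho>0$. Suppose that every column $c$ satisfies
\[
\sum_\rho\frac{H_{\rho c}^2}{w_\rho^2}\exp\Bigl(-\frac{w_\rho^2}{\kappa\|H_\rho\|_2^2}\Bigr)\le\frac1\kappa .
\]
Then some vector $\sigma$ with entries $\pm1$ satisfies $|H_\rho\cdot\sigma|\le w_\rho$ for all $\rho$.
\end{lemma}

Together they allow us to remove one binary digit from a point of $\mathcal P$. Put $K=24\sqrt\kappa$.

\begin{lemma}\label{lem:halve}
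Let $\ell\ge1$, and let $y\in\mathcal P$ have entries in $2^{-\ell}\mathbb Z$. There is a random $y'\in\mathcal P$ with entries in $2^{-(\ell-1)}\mathbb Z$ and mean $y$ such that, for every outcome, all $i\ne j$, and $f\in\{E_{ij},Q_{ij}\}$,
\[
|f(y')-f(y)|\le2^{-\ell}\Bigl(2d+13K\bigl(2^\ell nQ_{ij}(y)\bigr)^{1/4}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $F$ consist of the edges $e$ with $2^\ell y_e$ odd. All weighted degrees are integers, so \Cref{lem:trails} applies to $F$. For each of its closed trails $c$, let $\chi_c$ alternate between $+1$ and $-1$ along $c$ and vanish elsewhere. For any signs $\sigma_c$, both points
\[
y\pm2^{-\ell}\sum_c\sigma_c\chi_c
\]
lie in $\mathcal P$ and have entries in $2^{-(\ell-1)}\mathbb Z$. We let $y'$ be each of them with probability $1/2$. It remains to choose $\sigma$.

The coefficients $f_e$ of the forms have absolute value at most one. So unmarked edges contribute at most $2^{-\ell}\cdot2d$ to the error. For the marked edges, create a row $\rho$ for each pair $i\ne j$, each $f\in\{E_{ij},Q_{ij}\}$, and each $q\in\{1,2,4,\dots\}$. Associate with this row the set $F_\rho$ of marked edges $jg$ such that $g\in\Delta_{ij}$ and $q\le n\delta_{jg}<2q$. With $a_\rho=|F_\rho|$, define
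\[
H_{\rho c}=\sum_{e\in F_\rho}f_e\chi_c(e),\qquad w_\rho=K\min\{q^{1/2},\,a_\rho^{1/3}q^{1/6}\},
\]
and discard zero rows. A trail has at most $12$ marked edges. Hence $H_{\rho c}^2\le12|F_\rho\cap c|$ and $\|H_\rho\|_2^2\le12a_\rho$. We claim that
\[
\frac1{w_\rho^2}\exp\Bigl(-\frac{w_\rho^2}{\kappa\|H_\rho\|_2^2}\Bigr)\le\frac1{K^2q}.
\]
If $a_\rho\ge q$, this holds because $w_\rho^2=K^2q$. Otherwise, the inequality $e^{-t}\le t^{-2}$ bounds the left side by $(12\kappa a_\rho)^2/w_\rho^6=144\kappa^2/(K^6q)\le1/(K^2q)$.

A marked edge $jg$ belongs to at most $2n\delta_{jg}<4q$ sets $F_\rho$, all with the same $q$. Each column sum in \Cref{lem:signing} is therefore at most $12\cdot12\cdot4/K^2=1/\kappa$. Choose $\sigma$ by that lemma.

Fix $i,j,f$, and put $\Lambda=2^\ell nQ_{ij}(y)$. Every edge of $F$ has $y_e\ge2^{-\ell}$, so $a_\rho\le\Lambda/q$ for the corresponding rows. Summing separately over $q\le\sqrt\Lambda$ and $q>\sqrt\Lambda$ bounds the sum of their $w_\rho$ by
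\[
K\sum_q\min\{q^{1/2},\Lambda^{1/3}q^{-1/6}\}\le K\Lambda^{1/4}\Bigl(\frac1{1-2^{-1/2}}+\frac1{1-2^{-1/6}}\Bigr)\le13K\Lambda^{1/4}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Every normalized binary goods instance with $n$ agents has a lottery that is ex-ante \EF{}+\EQ{} and ex-post \EQone{}+\EF{}-$a$, where $a=O(n^{1/3})$ with an absolute implied constant.
\end{theorem}

\begin{proof}
Choose $T$ with $2^T\ge m$. Bipartite degree constraints are totally unimodular. Hence $2^Tx^*$ is a convex combination of integer weightings with the same degrees, each obtained by rounding every entry up or down. This gives a random $y^{(T)}\in\mathcal P$ with entries in $2^{-T}\mathbb Z$ and mean $x^*$, at which every form differs from its value at $x^*$ by at most one.

Apply \Cref{lem:halve} repeatedly to obtain $y^{(T-1)},\dots,y^{(0)}$. The last point is an \EQone{} allocation $A$ with mean $x^*$. By \Cref{lem:slack}, this lottery is ex-ante \EF{}+\EQ{}.

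Fix an outcome of the whole process and a pair $i\ne j$. Let $Q^*=\max_\ell Q_{ij}(y^{(\ell)})$. Since $\sum_{\ell\ge1}2^{-3\ell/4}<3/2$, for every $\ell$ and $f\in\{E_{ij},Q_{ij}\}$ we have
\[
|f(y^{(\ell)})-f(x^*)|\le1+2d+20K(nQ^*)^{1/4}\le\frac{Q^*}5+c_0n^{1/3}.
\]
Here $c_0$ is an absolute constant, given by Young's inequality. Taking $f=Q_{ij}$ at the level attaining $Q^*$ yields $Q^*/5\le(Q_{ij}(x^*)+c_0n^{1/3})/4$. Now take $f=E_{ij}$ and $\ell=0$. By \Cref{lem:slack},
\[
E_{ij}(A)\le-\frac{Q_{ij}(x^*)}4+\frac{Q^*}5+c_0n^{1/3}\le\frac54c_0n^{1/3}.
\]
Finally, $v_i(A_j)=u_j+E_{ij}(A)\le u_i+1+\frac54c_0n^{1/3}$.
\end{proof}

Combining \Cref{thm:lower,thm:upper} gives the tight bound.

\begin{corollary}\label{cor:tight}
Let $c(n)$ be the least positive integer $c$ such that every normalized binary goods instance with $n$ agents has an \EF{}-$c$+\EQone{} allocation. Then $c(n)=\Theta(n^{1/3})$. The same holds with \EQ{}-$c$ in place of \EQone{}.
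\end{corollary}

\section{Concluding Remarks}

For normalized binary goods, the worst-case envy forced by \EQone{} is of order $n^{1/3}$, and exact ex-ante fairness comes at no further asymptotic cost. The smallest population for which \EFone{}+\EQone{} can fail lies between $14$ and $109$, and finding it remains open. Our algorithm uses the bound $n\le13$ only in \Cref{lem:budget}, where the overloads seen by different agents are added up. A sharper treatment of their overlap may extend it. Another question is whether \EFone{} is always compatible with equitability up to $O(n^{1/3})$ goods, which would be optimal by \Cref{thm:lower}.

\appendix

\section{Omitted Material from Section 3}\label{app:binomial}

\begin{proof}[Proof of \Cref{lem:binomial}]
We first show that, with $\gamma=7/31$,
\begin{equation}\label{eq:calc}
f(U):=\gamma\sinh U-1+(1+U)e^{-U}\ge0\qquad\text{for all }U\ge0.
\end{equation}
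We have $f'(U)=\gamma\cosh U-Ue^{-U}$ and $f''(U)=\gamma\sinh U+(U-1)e^{-U}$. Direct evaluation gives $f(0)=0$, $f'(0)>0$, $f(1)>0.0011$, and $-0.02<f'(1)<0$. On $[0,1]$ the function $f'$ is convex, so $f$ first increases and then decreases there. Hence $f\ge0$ on $[0,1]$. For $U\ge1$ we have $f''(U)\ge\gamma\sinh1>0.265$, so $f(U)\ge0.0011-0.02^2/0.53>0$. This proves \eqref{eq:calc}.

If $\lambda=0$ or $\alpha\in\{0,1\}$, then $Y\le H$ surely and there is nothing to prove. Otherwise, $D=Y-H$ is a sum of $z$ independent steps taking the values $1,-1,0$ with probabilities
\[
p_+=\lambda\alpha(1-\alpha),\qquad p_-=\alpha(1-\lambda\alpha),\qquad p_0=\lambda\alpha^2+(1-\alpha)(1-\lambda\alpha).
\]
Put $b=\sqrt{p_+p_-}$ and $e^{-y}=\sqrt{p_+/p_-}$. Then $p_0\ge2b$ by the AM--GM inequality, and $2y=\ln(1+1/u)$ for $u=\lambda(1-\alpha)/(1-\lambda)$.

We have $\Pr[D=t]=e^{-yt}\mu(t)$, where $\mu$ is the $z$-fold convolution of $(b,p_0,b)$. Convolution preserves the property of being symmetric and unimodal. So $\mu$ is a nonnegative combination of indicator functions of integer intervals $[-h,h]$. Therefore
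\[
\E D_+=\frac{\sum_{t\ge1}te^{-yt}\mu(t)}{\sum_te^{-yt}\mu(t)}\le\sup_{h\ge0}\frac{\sum_{t=1}^hte^{-yt}}{\sum_{t=-h}^he^{-yt}}.
\]
With $U=(h+\frac12)y$, summing the two series gives
\begin{align*}
\sum_{t=-h}^he^{-yt}&=\frac{\sinh U}{\sinh(y/2)},\\
\sum_{t=1}^hte^{-yt}&=\frac{1-e^{-U}\bigl(\cosh(y/2)+(2h+1)\sinh(y/2)\bigr)}{4\sinh^2(y/2)}\le\frac{1-(1+U)e^{-U}}{4\sinh^2(y/2)}.
\end{align*}
By \eqref{eq:calc}, their ratio is at most $\gamma/(4\sinh(y/2))\le\gamma/(2y)=\psi(u)$.
\end{proof}

\section{Omitted Material from Section 4}\label{app:signing}

We use the following result. Here $d_{\rm TV}$ denotes total variation distance, and $P+v$ is the translate of the distribution $P$ by $v$.

\begin{lemma}[{\citet[Lemma 1.4]{KL}}]\label{lem:KL}
Let $P$ be a finitely supported probability distribution on $\mathbb R^D$ with mean $\mu$. Let $\xi_1,\dots,\xi_t\in\mathbb R^D$ satisfy $d_{\rm TV}(P,P+6\xi_c)\le1/3$ for all $c$. Then there are signs $\sigma_c\in\{-1,1\}$ such that $\mu+\sum_c\sigma_c\xi_c$ lies in the convex hull of the support of $P$.
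\end{lemma}

\begin{proof}[Proof of \Cref{lem:signing}]
Let $D$ be the number of columns. Define
\[
\theta(t)=\begin{cases}1&|t|\le1/2,\\ \sin^2(\pi t)&1/2\le|t|\le1,\\0&|t|\ge1.\end{cases}
\]
This function is even, continuously differentiable, and log-concave. The second derivative of $-\ln\theta$ is $0$ for $|t|<1/2$ and $2\pi^2/\theta(t)$ for $1/2<|t|<1$. Write $t_\rho=H_\rho\cdot x/w_\rho$, and consider the even probability density
\[
p(x)\ \propto\ \exp\Bigl(-\frac{\|x\|_2^2}{2\cdot169}\Bigr)\prod_\rho\theta(t_\rho)\qquad(x\in\mathbb R^D).
\]

\emph{Fisher information.} The derivative $\partial_cp$ vanishes on the boundary of the support of $p$. Integration by parts thus gives
\[
I_c:=\E_p(\partial_c\ln p)^2=\E_p[-\partial_c^2\ln p]=\frac1{169}+2\pi^2\sum_\rho\frac{H_{\rho c}^2}{w_\rho^2}\,\E_p\Bigl[\frac{\mathbf 1[1/2<|t_\rho|<1]}{\theta(t_\rho)}\Bigr].
\]
Fix $\rho$ and integrate over the directions orthogonal to $H_\rho$. The density of $t_\rho$ is proportional to $\theta(t)\phi(t)$, where
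\[
\phi(t)=\exp\Bigl(-\frac{w_\rho^2t^2}{338\|H_\rho\|_2^2}\Bigr)\phi_0(t).
\]
The function $\phi_0$ is even. It is also log-concave, by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. So $\phi_0$ is nonincreasing on $[0,\infty)$, and for $t\ge0$,
\[
\phi(t+\tfrac12)\le\eta_\rho\,\phi(t),\qquad\text{where }\ \eta_\rho=\exp\Bigl(-\frac{w_\rho^2}{1352\|H_\rho\|_2^2}\Bigr).
\]
The last expectation in the formula for $I_c$ is therefore at most $\int_{1/2}^1\phi\big/\int_0^{1/2}\phi\le\eta_\rho$. Since $1352\le\kappa$, the hypothesis gives
\[
I_c\le\frac1{169}+\frac{2\pi^2}{3400}<\frac1{81}.
\]
For the $c$th unit vector $e_c$, Cauchy--Schwarz now yields
\[
d_{\rm TV}(p,p+6e_c)\le3\int|\partial_cp|\le3\sqrt{I_c}<\frac13 .
\]

\emph{Discretization.} Condition $p$ on a centered cube so large that these $D$ strict inequalities persist. Then round each coordinate to the nearest multiple of $1/J$, where $J$ is a positive integer. Rounding commutes with translation by $6e_c$ and does not increase total variation distance. The resulting distribution has finite support and mean zero. Every point $x$ of its support satisfies $|H_\rho\cdot x|\le w_\rho+\|H_\rho\|_1/J$ for all $\rho$.

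\Cref{lem:KL}, applied with $\xi_c=e_c$, gives a sign vector satisfying the same inequalities. There are finitely many sign vectors, so one of them works for arbitrarily large $J$. It satisfies $|H_\rho\cdot\sigma|\le w_\rho$ for all $\rho$.
\end{proof}

\end{document}
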